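# Invariant maximal monotone extensions by repeated averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavagnari, Savaré and Sodini proved that a monotone operator on a reflexive Banach space which is invariant under a group of isometries has an invariant maximal monotone extension, with domain in the closed convex hull of the original domain. We give a short proof under their full hypotheses, using only Hahn–Banach separation. We write down one function, generally not convex, and repeatedly replace it by the arithmetic mean of itself and its conjugate. The extension is the set where the limit equals the duality pairing.

## 1. The theorem

Let $X$ be a real reflexive Banach space and let $Z=X\times X^*$. For $z=(x,v)$ and $z'=(x',v')$ put

$$
q(z)=\langle v,x\rangle,\qquad [z,z']=\langle v,x'\rangle+\langle v',x\rangle,\qquad j(z)=\tfrac12\|x\|^2+\tfrac12\|v\|^2 .
$$

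Then

$$
q(z-z')=q(z)+q(z')-[z,z'],\qquad [z,z]=2q(z),\qquad q+j\ge0. \tag{1}
$$

A set $A\subset Z$ is *monotone* if $q(a-b)\ge0$, that is, $q(a)+q(b)\ge[a,b]$, for all $a,b\in A$. It is *maximal monotone* if, in addition, no larger subset of $Z$ is monotone. Its *domain* is its projection to $X$.

For $h:Z\to(-\infty,+\infty]$, not identically $+\infty$, the *conjugate* is the convex function

$$
h^*(z)=\sup_{y\in Z}\big([y,z]-h(y)\big).
$$

Call $h$ *admissible* if $h^*\le h$, that is, if

$$
h(y)+h(z)\ge[y,z]\qquad\text{for all }y,z\in Z. \tag{2}
$$

Taking $y=z$ shows that admissible functions satisfy $h\ge q$. The function $j$ is admissible; indeed $j^*=j$ by the duality of the two norms.

**Hypothesis on the group.** Throughout, $G$ is a group of maps $g(x,v)=(Ux,U'v)$, where $U$ and $U'$ are bounded linear isomorphisms of $X$ and $X^*$. We assume that every $g\in G$ preserves $q$ and a fixed admissible function $\psi:Z\to\mathbb R$.

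For groups of isometries, take $\psi=j$. The general hypothesis of [CSS, §2.2] is that $G$ preserves $q$ and a finite, even, nonnegative function $\psi=\psi^*$. Such a $\psi$ is admissible, so that setting is covered.

**Theorem.** *Let $A\subset Z$ be nonempty, monotone and $G$-invariant, and let $D$ be the closed convex hull of its domain. Then there is a $G$-invariant maximal monotone set $M$ with*

$$
A\subset M\subset D\times X^*.
$$

*Explicitly, define*

$$
f(z)=\begin{cases}\displaystyle\sup_{a\in A}\big([a,z]-q(a)\big),&z\in D\times X^*,\\ +\infty,&\text{otherwise,}\end{cases}
$$

*and*

$$
h_0=\begin{cases}q&\text{on }A,\\ \max(f,\psi)&\text{on }Z\setminus A,\end{cases}
\qquad\qquad h_{n+1}=\frac{h_n+h_n^*}{2}. \tag{3}
$$

*Then $h_n$ decreases pointwise to a function $h=h^*$, and one can take $M=\{z:h(z)=q(z)\}$.*

Nonemptiness of $A$, implicit in [CSS], is necessary for the assertion about the domain.

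## 2. Previous work and what is new

The existence statement is the main result of Cavagnari, Savaré and Sodini [CSS, Theorem 2.6]. Theirs is the only earlier proof I know in this generality. It has four ingredients.

1. The representation of a monotone operator by its Fitzpatrick function [F] and by the conjugate of that function.
2. The theorem of Bauschke and Wang [BW1] that the *kernel average* of a closed convex function and its conjugate is self-conjugate. This rests on their duality formula for kernel averages and on biconjugation.
3. The formula for the conjugate of a sum as a closed infimal convolution, which is used to control the domain.
4. The theorem that $\{h=q\}$ is maximal monotone when $h=h^*$; see [BS].

For Lipschitz maps on Hilbert spaces, [CSS] deduces an equivariant Kirszbraun theorem, following [BW2]. It also gives a second proof of that corollary from the $C^{1,1}$ extension formula of [ALM].

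The proof below removes ingredients 1–3. In their place it uses a three-case check of (2), the convergence of decreasing sequences of real numbers, and the separation of a point from $D$. Ingredient 4 is kept and proved in full, by a separation argument in the style of Simons and Zălinescu [SZ].

The averaging iteration is not new. Dress used it to construct a retraction onto the tight span of a metric space [D, §1.9], and Step 2 below is his argument, as presented in [L, Proposition 3.1]. Burachik, Martínez-Legaz, Rezaie and Théra [BMRT, §2] applied the iteration to convex representatives of an operator that is already maximal monotone. They showed that the limit is self-conjugate under an additional assumption, but not in general. Nonconstructive existence proofs for self-conjugate representatives are due to Svaiter [S] and Penot [P]. The function $f$, the Fitzpatrick function restricted to $D\times X^*$, is also used in [CSS].

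**The new point is the starting function $h_0$, together with the proof that its limit is always self-conjugate.** The obstacle to averaging is that it never lowers an infinite value. Once we stop asking for convexity, $\max(f,\psi)$ supplies an invariant finite value at every point where one is needed. A single iteration then gives the extension, its invariance and the bound on its domain.

## 3. Proof of the theorem

### Step 1. The function $h_0$ is admissible

If $y,z\in A$, then (2) is the monotonicity of $A$. If $y,z\notin A$, it follows from the admissibility of $\psi$. If $y\in A$ and $z\notin A$, then $h_0(z)\ge f(z)\ge[y,z]-h_0(y)$.

Put $E=\{f<\infty\}$. Monotonicity gives $f\le q$ on $A$. Hence $A\subset E\subset D\times X^*$, and $h_0$ is finite exactly on $E$.

### Step 2. The limit $h$ exists and equals $h^*$ on $E$

If $h_n$ is admissible, then $h_{n+1}\le h_n$. Moreover $h_{n+1}$ is admissible, as one sees by averaging the inequalities

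$$
h_n(y)+h_n^*(z)\ge[y,z],\qquad h_n^*(y)+h_n(z)\ge[y,z].
$$

Thus $h_n$ decreases to an admissible function $h$ with $q\le h\le h_0$. In particular $h=q$ on $A$. All the $h_n$, and $h$, are finite exactly on $E$. Therefore $M=\{h=q\}$ satisfies $A\subset M\subset D\times X^*$.

Since $h\le h_n$, we have $h_n^*\le h^*$, and so $2h_{n+1}\le h_n+h^*$. Letting $n\to\infty$ gives $h\le h^*$ on $E$. The reverse inequality is admissibility.

### Step 3. We have $h=h^*$ everywhere

Let $z=(x,v)\notin E$. We must show that $h^*(z)=+\infty$. If $x\in D$, then $h^*(z)\ge f(z)=+\infty$, because $h=q$ on $A$.

If $x\notin D$, choose $u\in X^*$ with $s:=\sup_{x'\in D}\langle u,x'\rangle<\langle u,x\rangle$. Fix $a\in A$, and for $t\ge0$ put $a_t=a+(0,tu)\in D\times X^*$. Every $y\in E$ satisfies $[y,a_t]\le[y,a]+ts$, so

$$
f(a_t)\le q(a)+ts,\qquad h^*(a_t)\le q(a)+ts. \tag{4}
$$

The first inequality gives $a_t\in E$, whence $h(a_t)=h^*(a_t)$ by Step 2. The second now gives

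$$
h^*(z)\ge[a_t,z]-h(a_t)\ge[a,z]-q(a)+t\big(\langle u,x\rangle-s\big). \tag{5}
$$

The right side tends to $+\infty$ with $t$.

### Step 4. The set $M$ is invariant

Each $g=(U,U')\in G$ preserves $[\cdot,\cdot]$, by (1). Also $gA=A$, and hence $UD=D$. So $f$ and $h_0$ are invariant. The conjugate of an invariant function is invariant: replace $y$ by $gy$ in the supremum. Hence every $h_n$, the limit $h$, and the set $M$ are invariant.

### Step 5. The set $M$ is maximal monotone

We use the Hahn–Banach theorem in the following standard form.

> **Sandwich theorem.** On a normed space, let $\varphi$ be convex with values in $(-\infty,+\infty]$ and not identically $+\infty$. Let $k$ be convex, finite and continuous. If $-k\le\varphi$, then $-k\le\ell\le\varphi$ for some continuous affine function $\ell$.

To obtain it, separate the epigraph of $\varphi$ from the open convex set $\{(y,t):t<-k(y)\}$. The separating hyperplane is not vertical, because $k$ is finite everywhere.

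**Lemma.** *If $h=h^*$, then $M=\{h=q\}$ is maximal monotone. Moreover, for every $w\in Z$ there is $z\in M$ with $(q+j)(z-w)=0$.*

*Proof.* The function $h$ is convex and admissible, and (2) shows that $M$ is monotone. Fix $w\in Z$ and set

$$
k(y)=j(y-w)-[y,w]+q(w).
$$

This function is convex and continuous. By (1),

$$
h(y)+k(y)=(h-q)(y)+(q+j)(y-w), \tag{6}
$$

and both terms on the right are nonnegative.

By reflexivity, every continuous linear functional on $Z$ has the form $[\cdot,z]$. So the sandwich theorem gives $z\in Z$ and $r\in\mathbb R$ with

$$
-k(y)\le[y,z]-r\le h(y)\qquad\text{for all }y\in Z.
$$

The right inequality says that $h(z)=h^*(z)\le r$. The left inequality, with $y=w-e$, says that

$$
r\le[w,z]-q(w)-\big([e,z-w]-j(e)\big)\qquad\text{for all }e\in Z.
$$

Since $j^*=j$, this gives $r\le-k(z)$. Thus $h(z)+k(z)\le0$, and both terms in (6) vanish at $y=z$. That is, $z\in M$ and $(q+j)(z-w)=0$.

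Finally, suppose that $M\cup\{w\}$ is monotone. Then $q(z-w)\ge0$, so $j(z-w)=0$ and $w=z\in M$. Hence $M$ is maximal. ∎

This completes the proof of the theorem.

## 4. Remarks and the Lipschitz case

**The role of $h_0$.** Let $X\ne\{0\}$, $A=\{(0,0)\}$ and $\psi=j$. If one starts from the function equal to $q$ on $A$ and $+\infty$ elsewhere, the iteration never moves and produces no new point. Starting from (3), one has $E=\{0\}\times X^*$ and $h_n(0,v)=2^{-n-1}\|v\|^2$. The limit gives $M=\{0\}\times X^*$.

**Reflexivity.** Steps 1–4 do not use reflexivity. They produce an invariant self-conjugate function, equal to $q$ on $A$, for every normed space $X$. By contrast, the Bauschke–Wang average need not be self-conjugate in nonreflexive spaces [ABMY, §4.2].

**Bounded groups.** If $G$ preserves $q$ and $\sup_{g\in G}\|g\|<\infty$, our hypothesis holds with $\psi=\sup_{g\in G}j\circ g$.

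The equivariant Kirszbraun theorem [CSS, Theorem 2.13] follows by Minty's change of variables, with no further outside result.

**Corollary.** *Let $\Gamma$ be a group of linear isometries of a real Hilbert space $H$, and let $S\subset H$ be nonempty and $\Gamma$-invariant. Every $L$-Lipschitz map $T:S\to H$ commuting with $\Gamma$ has an $L$-Lipschitz extension $H\to H$ commuting with $\Gamma$.*

*Proof.* If $L=0$, take the constant extension. Otherwise rescale so that $L=1$. Identify $H^*$ with $H$, and let $\Gamma$ act diagonally on $H\times H$.

Since $q(x+y,x-y)=\|x\|^2-\|y\|^2$, the equivariant linear bijection $(x,y)\mapsto(x+y,x-y)$ identifies graphs of partially defined $1$-Lipschitz maps with monotone sets. Apply the theorem to the image of the graph of $T$. The resulting set $M$ corresponds to an equivariant $1$-Lipschitz extension of $T$, defined on $\{(\xi+\eta)/2:(\xi,\eta)\in M\}$.

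Given $x\in H$, the lemma with $w=(x,x)$ provides $z=(\xi,\eta)\in M$ such that

$$
0=(q+j)(z-w)=\tfrac12\|\xi+\eta-2x\|^2.
$$

So the extension is defined on all of $H$. ∎

## Appendix. The particular extension named in [CSS]

The statement of [CSS, Theorem 2.6] names a specific extension, defined by a kernel average. I do not claim that it equals the one given by (3). The applications in [CSS] need only existence, and nothing above depends on this appendix. For completeness, we verify directly that their formula also works. The self-conjugacy proved here is the result of [BW1].

**Proposition.** *In the setting of the theorem, suppose also that $\psi=\psi^*\ge0$. Put*

$$
R(z)=\inf_{d\in Z}\Big(\tfrac12f(z+d)+\tfrac12f^*(z-d)+\tfrac14\psi(2d)\Big).
$$

*The infimum is attained, and $\{R=q\}$ is a $G$-invariant maximal monotone set between $A$ and $D\times X^*$.*

*Proof.* We use two more textbook facts. A proper lower semicontinuous convex function equals its biconjugate, so $f^{**}=f$. A finite lower semicontinuous convex function on a Banach space is continuous, so $\psi$ is continuous.

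Write $\Phi(y,d)=\frac12f(y+d)+\frac12f^*(y-d)$ and $\kappa(d)=\frac14\psi(2d)$. Then $\kappa^*=\kappa$, and $0\le\kappa(0)=-\inf\kappa\le0$. The definition of $f$ gives $f^*\le q$ on $A$. Since also $f\le q$ on $A$, we have $R\le q$ on $A$.

The identity $[y,z]-[d,e]=\frac12[y+d,z-e]+\frac12[y-d,z+e]$ gives

$$
\sup_{y,d}\big([y,z]-[d,e]-\Phi(y,d)\big)=\Phi(z,e). \tag{7}
$$

Together with $\kappa(d)+\kappa(e)\ge[d,e]$, this yields

$$
\Phi(y,d)+\kappa(d)+\Phi(z,e)+\kappa(e)\ge[y,z].
$$

Hence $R$ never equals $-\infty$, and $R^*\le R$.

Suppose that $r=R^*(z)$ is finite. Then $[y,z]-r-\kappa(d)\le\Phi(y,d)$ for all $y,d$. The sandwich theorem on $Z\times Z$ gives $z',e\in Z$ and $c\in\mathbb R$ with

$$
[y,z]-r-\kappa(d)\le[y,z']-[d,e]-c\le\Phi(y,d)\qquad\text{for all }y,d.
$$

The left inequality forces $z'=z$ and $\kappa(e)\le r-c$. By (7), the right inequality gives $\Phi(z,e)\le c$. Thus

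$$
R(z)\le\Phi(z,e)+\kappa(e)\le R^*(z)\le R(z).
$$

So $R(z)=R^*(z)$ and the infimum is attained. Both assertions are trivial when $R^*(z)=+\infty$. By the lemma, $\{R=q\}$ is maximal monotone. It contains $A$, since $R\ge q$ everywhere and $R\le q$ on $A$.

By (4), estimate (5) also holds with $f$ in place of $h$. So $f^*$, like $f$, is $+\infty$ outside the convex set $D\times X^*$, and the same follows for $R$. Finally, $f$ and $f^*$ are invariant by Step 4, and replacing $d$ by $gd$ shows that $R$ is invariant. ∎
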